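\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\Pnum}{\mathbb{P}}
\newcommand{\Enum}{\mathbb{E}}
\newcommand{\Rnum}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\bar{\tau}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Sharp thermodynamic uncertainty relations for Markov renewal processes with a countable state space}}
\author{Claude}
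\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Here we determine which waiting time distributions preserve the thermodynamic uncertainty relation of Markov chains, and what replaces the relation for the other distributions. For Markov renewal processes (semi-Markov processes) with a countable state space, we bound the asymptotic variance of any current from below in terms of the entropy production and the first two moments of the waiting times. The bound is attained at every distance from equilibrium, and it sharpens the known relations even for continuous-time Markov chains. When the waiting times do not depend on the jump direction, it shows that the classical relation holds on all networks if and only if their squared coefficient of variation is at least $2/3$. In the same setting we obtain the optimal finite-time relation for weighted currents and, for an arbitrary family of waiting time distributions, the optimal dissipation bound on the whole large deviation rate function. In particular, we find a necessary and sufficient condition for the parabolic bound of [Phys. Rev. Lett. 116, 120601 (2016)]. The critical waiting time for large currents is the exit time of Brownian motion from an interval.
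\end{abstract}

\section{Introduction}\label{sec:intro}
A semi-Markov process jumps according to a Markov chain, but the time that it spends in a state may have any distribution. These processes, or equivalently Markov renewal processes, are the usual models for molecular motors, enzymes, and genes whose observed steps consist of unresolved substeps \cite{KF,PP,WQ}. The quantities measured in such systems are often currents, such as the displacement of a motor or the net number of turnovers of an enzyme.

Current fluctuations are governed by the large deviation principle (LDP) for the empirical measure and empirical flow. It was established for continuous-time Markov chains by Bertini et al. \cite{BFG1,BFG2}, for Markov renewal processes with a finite state space by Mariani and Zambotti \cite{MZ}, and for those with a countable state space by Jia, Jiang, and Wu \cite{JJW}. For Markov chains, the best known consequence of this principle is the \emph{thermodynamic uncertainty relation} (TUR). Let $\sigma$ be the entropy production rate, and let $J_t$ be a current with mean rate $j$, asymptotic variance $\Delta$, and rate function $I$. Then, in the steady state,
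\begin{equation}\label{TUR}
\sigma\Delta\ge 2j^2,\qquad \sigma\Var(J_t)\ge 2j^2t,\qquad I(\theta j)\le\frac{\sigma}{4}(\theta-1)^2 .
\end{equation}
The first inequality was proposed by Barato and Seifert \cite{BS}. Gingrich et al. \cite{GHPE} proved the third one (see also \cite{PBS}) and deduced the first, and Horowitz and Gingrich \cite{HG} proved the second. These inequalities make no reference to the underlying network, which is why they are widely used to infer dissipation from measured fluctuations \cite{HGreview}.

The fluctuation theorem extends to semi-Markov processes whose waiting times do not depend on the jump direction \cite{AG,Fag}. In contrast, the inequalities \eqref{TUR} can fail for such processes, as discrete-time chains already show \cite{PV}. Several substitutes have been proposed. Van Vu and Hasegawa \cite{VH} added a memory term to the entropy production. Ertel et al. \cite{EMS} treated processes obtained by lumping the states of a Markov chain, stated a bound that is exponential in the entropy production per jump (see Section \ref{sec:activity}), and observed that a random walk with gamma waiting times violates the TUR when the shape parameter is large. Particular renewal models were studied in \cite{SH,KJ}. Macieszczak \cite{Mac} obtained the optimal bound that does not involve dissipation, and other types of memory were considered in \cite{CG,ZL}. To our knowledge, it has remained unknown which waiting time distributions guarantee \eqref{TUR} on every network, and what the optimal inequalities are for the remaining ones. We answer both questions.

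Our first contribution concerns the variance. We prove a lower bound on $\Delta/j^2$ for Markov renewal processes with an arbitrary transition kernel, which is an equality for biased random walks of any bias. It contains the long-time thermodynamic, thermodynamic-kinetic \cite{VVH}, and clock \cite{Mac,Prech} uncertainty relations. For direction-independent waiting times, it shows that the first inequality in \eqref{TUR} has a sharp threshold: it holds on every network exactly when the squared coefficient of variation of the waiting times is at least $2/3$. At finite times, the same threshold applies to the power spectrum of the associated renewal process.

Our second contribution concerns large deviations, again for direction-independent waiting times. For any family of waiting time distributions, heavy-tailed ones included, we prove that the supremum of $I(\theta j)/\sigma$ over all networks and all currents equals its supremum over biased random walks on a ring. This leads to an explicit necessary and sufficient condition for the third inequality in \eqref{TUR}. As in \cite{GHPE}, we evaluate the joint rate function on a flow whose current is a multiple of the stationary current. The new difficulty is that a non-exponential waiting time couples all the edges leaving a state, so that the edges cannot be optimized separately. We decouple them with a convex function that is built from an explicit planar curve and that dominates the waiting time costs of the whole family. No compactness condition is needed, and the transition graph need not be locally finite.

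Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} contains the main results and two examples. The relations for the asymptotic and the finite-time variance are proved in Sections \ref{sec:proofvar} and \ref{sec:prooffinite}. The two large deviation theorems are proved in Sections \ref{sec:proofLD} and \ref{sec:proofparabola}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov renewal processes}
Let $V$ be a finite or countable set. A \emph{Markov renewal process} $(X,\tau)$ consists of a Markov chain $(X_k)_{k\ge0}$ on $V$ with transition matrix $P=(p_{xy})$ and of waiting times $(\tau_k)_{k\ge1}$ in $(0,\infty)$. Given $X$, the waiting times are independent and $\tau_k$ has law $\psi_{X_{k-1}X_k}$. We put $E=\{(x,y):p_{xy}>0\}$, $S_n=\tau_1+\dots+\tau_n$, and $N_t=\max\{n\ge0:S_n\le t\}$. The integral of $g$ against a law $\psi$ is written $\psi(g(\tau))$. The mean waiting times are $\bt_{xy}=\psi_{xy}(\tau)$ and $\bt_x=\sum_yp_{xy}\bt_{xy}$.

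\begin{assumption}\label{ass:rec}
The chain $X$ is irreducible and positive recurrent, and its invariant distribution $\nu$ satisfies $\sum_x\nu_x\bt_x<\infty$.
\end{assumption}

The \emph{stationary flow} is $q(x,y)=q_xp_{xy}$, where $q_x=\nu_x/\sum_z\nu_z\bt_z$. Thus $\sum_xq_x\bt_x=1$, and $A=\sum_xq_x<\infty$ is the mean number of jumps per unit time. The \emph{entropy production rate} is
\begin{equation*}
\sigma=\frac12\sum_{x,y}\big(q(x,y)-q(y,x)\big)\log\frac{q(x,y)}{q(y,x)} .
\end{equation*}

\begin{assumption}\label{ass:sigma}
We have $0<\sigma<\infty$. In particular, the edge set $E$ is symmetric.
\end{assumption}

Assumptions \ref{ass:rec} and \ref{ass:sigma} are in force throughout. The next assumption, known as \emph{direction-time independence}, is used only where it is mentioned.

\begin{assumption}\label{ass:dti}
We have $\psi_{xy}=\psi_x$ for all $(x,y)\in E$.
\end{assumption}

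This is the setting of \cite{MZ,JJW} and of the thermodynamic theory in \cite{AG,EMS,MNW}, and it is necessary for reversibility at equilibrium \cite{WQ}. Under Assumption \ref{ass:dti}, the law of $\tau/\bt_x$ under $\psi_x$ is called the \emph{shape} of $\psi_x$. It has mean one, and its variance is the squared coefficient of variation of $\psi_x$.

For $(x,y)\in E$, we define the symmetric weight $c$ and the antisymmetric bias $m\in(-1,1)$ by
\begin{equation*}
c(x,y)=\frac{q(x,y)+q(y,x)}{2},\qquad q(x,y)=c(x,y)\big(1+m(x,y)\big),
\end{equation*}
and we write $\langle F\rangle=\sum_{(x,y)\in E}c(x,y)F(x,y)$. This sum vanishes if it converges absolutely and $F$ is antisymmetric. With $s(m)=2m\artanh m$, the stationarity of $q$ and the definition of $\sigma$ read
\begin{equation}\label{basic}
\sum_yc(x,y)=q_x,\qquad\sum_yc(x,y)m(x,y)=0,\qquad\sigma=\langle s(m)\rangle .
\end{equation}

\subsection{Currents and biased random walks}
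Let $d:E\to\Rnum$ be antisymmetric with $\langle|d|\rangle<\infty$, and write $d_k=d(X_{k-1},X_k)$. The associated \emph{current} and its mean rate are
\begin{equation*}
J_t=\sum_{k=1}^{N_t}d_k,\qquad j=\sum_{(x,y)\in E}q(x,y)d(x,y)=\langle md\rangle .
\end{equation*}
Fix $o\in V$ and let $T_o=\inf\{k\ge1:X_k=o\}$. The \emph{asymptotic variance} of the current is
\begin{equation}\label{defDelta}
\Delta=\frac{\Enum_o(Y^2)}{\Enum_o(S_{T_o})}=q_o\Enum_o(Y^2),\qquad Y=\sum_{k=1}^{T_o}(d_k-j\tau_k).
\end{equation}
When finite, it is the variance in the central limit theorem for $J_t$ \cite{Asm,GW}. If $V$ is finite and the waiting times are square integrable, it also equals $\lim_{t\to\infty}\Var(J_t)/t$.

\begin{definition}
The \emph{biased walk} with bias $m\in(0,1)$ is the process on $\mathbb{Z}/3\mathbb{Z}$ with $p_{x,x\pm1}=(1\pm m)/2$ and $\psi_{x,x\pm1}=\psi_\pm$, together with the current $d(x,x\pm1)=\pm1$. If $\psi_+=\psi_-=\psi$ has mean one, we call it the \emph{$(\psi,m)$-walk}.
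\end{definition}

For the $(\psi,m)$-walk it is well known \cite{MNW,EMS} that
\begin{equation}\label{walk}
j=m,\qquad\sigma=s(m),\qquad\Delta=1-m^2+m^2\Var(\psi).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Uncertainty relation for the asymptotic variance}
By \eqref{walk}, the infimum of $\sigma\Delta/(2j^2)$ over the $(\psi,m)$-walks with $\Var(\psi)=v$ is
\begin{equation}\label{defK}
K(v)=\inf_{0<m<1}\big(1-m^2+vm^2\big)\frac{s(m)}{2m^2},\qquad v\ge0 .
\end{equation}
The function $K$ is nondecreasing, vanishes at $0$, and is positive on $(0,\infty)$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(a)] We have $K(v)=1$ for $v\ge2/3$ and $K(v)<1$ for $v<2/3$.
\item[(b)] For each $m_*\in(0,1)$, there is $v\in(0,2/3)$ such that the infimum in \eqref{defK} is attained at $m_*$.
\end{itemize}
\end{lemma}

\begin{proof}
With $z=m^2$, the function minimized in \eqref{defK} is
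\begin{equation*}
k_v(z)=1+\sum_{n\ge1}e_nz^n,\qquad e_n=\frac{1}{2n-1}\Big(v-\frac{2}{2n+1}\Big).
\end{equation*}
All $e_n$ are nonnegative if $v\ge2/3$, and $e_1<0$ otherwise. This proves (a). The derivative $k_v'(m_*^2)$ is affine in $v$, negative at $v=0$, and positive at $v=2/3$, so it vanishes for some $v\in(0,2/3)$. For this $v$, let $n_0$ be the first index with $e_{n_0}\ge0$. Then $z^{1-n_0}k_v'(z)$ is increasing term by term. Hence $k_v'$ changes sign only at $m_*^2$, from negative to positive.
\end{proof}

We split the second moment of the waiting times as $\sum_{x,y}q(x,y)\psi_{xy}(\tau^2)=T+U+R$, where
\begin{equation*}
T=\sum_xq_x\bt_x^2,\qquad U=\sum_{x,y}q(x,y)(\bt_{xy}-\bt_x)^2,\qquad R=\sum_{x,y}q(x,y)\Var(\psi_{xy}).
\end{equation*}
The term $U$ measures the dependence of the waiting time on the direction and vanishes under Assumption \ref{ass:dti}. Our first theorem is proved in Section \ref{sec:proofvar}.

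\begin{theorem}\label{thm:var}
Suppose that $T+U+R<\infty$, and let $m_*\in(0,1)$ be the solution of $s(m_*)=\sigma T$. Then every current satisfies
\begin{equation}\label{mainvar}
\Delta\ \ge\ j^2\left[R+\Big(\sqrt{T(m_*^{-2}-1)}-\sqrt U\,\Big)_+^2\right].
\end{equation}
Equality holds for every biased walk with $\psi_+(\tau)\ge\psi_-(\tau)$. In particular, when $U=0$, the bound is attained for all values of $\sigma>0$, $T>0$, and $R\ge0$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
Suppose that Assumption \ref{ass:dti} holds and $T+R<\infty$. Then every current satisfies
\begin{equation*}
\sigma\Delta\ge2K(R/T)\,j^2 .
\end{equation*}
Hence $\sigma\Delta\ge2j^2$ whenever $R\ge2T/3$, and in particular whenever all waiting times have squared coefficient of variation at least $2/3$. Conversely, if a shape $\psi$ has variance less than $2/3$, then $\sigma\Delta<2j^2$ for some $(\psi,m)$-walk.
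\end{corollary}

\begin{proof}
Multiplying \eqref{mainvar} by $\sigma=s(m_*)/T$ gives $\sigma\Delta\ge j^2s(m_*)(R/T+m_*^{-2}-1)\ge2K(R/T)j^2$. The ratio $R/T$ is a weighted average of the squared coefficients of variation. The remaining claims follow from Lemma \ref{lem:K}(a) and \eqref{walk}.
\end{proof}

\begin{remark}
For a continuous-time Markov chain, $U=0$ and $R=T$ is the mean residual time, so \eqref{mainvar} becomes
\begin{equation}\label{markov}
\frac{\Delta}{j^2}\ \ge\ \frac{T}{m_*^2}\ \ge\ \frac2\sigma+\frac T3,
\end{equation}
where the second inequality is $K(2/3)=1$. This implies both the TUR and the clock relation $\Delta/j^2\ge T$ for currents \cite{Mac,Prech}. The long-time thermodynamic-kinetic relation of \cite{VVH} is the first inequality in \eqref{markov} with $T$ replaced by $1/A$. Since $T\ge1/A$ and $T/m_*^2$ increases with $T$, the new bound is strictly stronger unless all exit rates are equal. For a discrete-time chain, $T=1$ and $U=R=0$, and \eqref{mainvar} is the sharp form of the relation in \cite{PV}. For a general kernel, dropping the second term of \eqref{mainvar} leaves the bound $\Delta/j^2\ge R$ of \cite{Mac}. Finally, without Assumption \ref{ass:dti} the entropy production of the paths may exceed $\sigma$ \cite{MBHP}. Since the right side of \eqref{mainvar} is nonincreasing in $\sigma$, the inequality also holds with this larger quantity.
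\end{remark}

\subsection{Uncertainty relation at finite times}
In this subsection we use the time-stationary version of the process, with jump times $(S_k)_{k\in\mathbb{Z}}$. For a bounded measurable $f:\Rnum\to\Rnum$ with compact support, the weighted current is $J(f)=\sum_kf(S_k)d_k$, so that $J_t=J(1_{(0,t]})$. The role of the coefficient of variation is now played by the following condition, which depends on a parameter $v\in[0,1]$.

\begin{condition}\label{cond:spec}
The law $\psi$ satisfies $1-|\psi(e^{i\omega\tau})|^2\ge v\,|1-\psi(e^{i\omega\tau})|^2$ for all $\omega\in\Rnum$.
\end{condition}

The condition depends only on the shape of $\psi$. It says that the power spectrum of the renewal process with gaps $\psi$ is at least $v$ times that of the Poisson process with the same intensity. The next theorem is proved in Section \ref{sec:prooffinite}.

\begin{theorem}\label{thm:finite}
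\begin{itemize}
\item[(a)] Suppose that Assumption \ref{ass:dti} holds and that every $\psi_x$ satisfies Condition \ref{cond:spec} with the same $v$. Suppose also that $Z=\sum_{k:S_k\in[0,1]}|d_k|$ is square integrable, which is automatic if $V$ is finite. Then for every $f$,
\begin{equation}\label{mainfinite}
\sigma\Var\big(J(f)\big)\ge2K(v)\,j^2\int f(t)^2\,{\rm d}t .
\end{equation}
In particular, if $v\ge2/3$, then $\sigma\Var(J_t)\ge2j^2t$ for all $t>0$.
\item[(b)] Let $\psi$ be any shape, and let $v$ be the largest number in $[0,1]$ for which it satisfies Condition \ref{cond:spec}. Then $K(v)$ is the largest constant for which \eqref{mainfinite} holds for all $(\psi,m)$-walks and all $f$.
\end{itemize}
\end{theorem}

The optimality in (b) refers to the class of all weights $f$. We do not claim it for indicator functions alone.

\subsection{Uncertainty relation for large deviations}
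Let $\cW$ be any nonempty set of shapes, that is, of laws on $(0,\infty)$ with mean one. For $\theta\in\Rnum$, define
\begin{equation}\label{defB}
\begin{split}
W_{\psi,m}(\theta)&=\sup\big\{\theta mz-\lambda:\ z,\lambda\in\Rnum,\ (\cosh z+m\sinh z)\,\psi(e^{-\lambda\tau})\le1\big\},\\
B_\cW(\theta)&=\sup_{\psi\in\cW}\ \sup_{0<m<1}\ \frac{W_{\psi,m}(\theta)}{s(m)} .
\end{split}
\end{equation}
Here $W_{\psi,m}(\theta)$ is the Chernoff exponent for the $(\psi,m)$-walk to move at $\theta$ times its mean velocity. The following theorem, proved in Section \ref{sec:proofLD}, says that no network suppresses current fluctuations more efficiently than these walks.

\begin{theorem}\label{thm:LD}
\begin{itemize}
\item[(a)] Suppose that Assumption \ref{ass:dti} holds and that the shapes of all $\psi_x$ belong to $\cW$. Then for every current and all $x\in V$, $\theta\in\Rnum$, and $\epsilon>0$,
\begin{equation}\label{mainLD}
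\varliminf_{t\to\infty}\frac1t\log\Pnum_x\big(|J_t/t-\theta j|<\epsilon\big)\ge-\sigma B_\cW(\theta).
\end{equation}
\item[(b)] For every $\cW$ and every $\theta$, statement (a) becomes false if $B_\cW(\theta)$ is replaced by a smaller number.
\end{itemize}
\end{theorem}

\begin{remark}
The ratio $J_t/t$ satisfies an LDP when $V$ is finite \cite{MZ}, and for bounded $d$ under the compactness conditions for the strong topology in \cite{JJW}. Whenever an LDP holds, \eqref{mainLD} gives $I(\theta j)\le\sigma B_\cW(\theta)$ for its rate function. Note that the means $\bt_x$ are arbitrary and that different states may have different shapes.
\end{remark}

We can now decide when the parabolic bound holds.

\begin{condition}\label{cond:laplace}
The shape $\psi$ satisfies
\begin{itemize}
\item[(a)] $\psi(e^{-\lambda\tau})\ge1/\cosh\sqrt{2\lambda}$ for all $\lambda>0$;
\item[(b)] $\psi\big(e^{(\alpha\tanh\alpha)\tau/2}\big)\ge\cosh\alpha$ for all $\alpha>0$, where the left side may be infinite.
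\end{itemize}
\end{condition}

\begin{theorem}\label{thm:parabola}
The inequality $B_\cW(\theta)\le(\theta-1)^2/4$ holds for all $|\theta|\ge1$ if and only if every $\psi\in\cW$ satisfies item (a) of Condition \ref{cond:laplace}. It holds for all $|\theta|\le1$ if and only if every $\psi\in\cW$ satisfies item (b). Consequently, under Assumption \ref{ass:dti}, the parabolic bound in \eqref{TUR} holds for all currents of all processes with shapes in $\cW$ if and only if every $\psi\in\cW$ satisfies Condition \ref{cond:laplace}.
\end{theorem}

The proof is given in Section \ref{sec:proofparabola}. The function $1/\cosh\sqrt{2\lambda}$ is the Laplace transform of the exit time of standard Brownian motion from $(-1,1)$, which has mean $1$ and variance $2/3$. Thus item (a) forces $\Var(\psi)\ge2/3$. The converse is false, since a law supported away from $0$ violates (a) whatever its variance.

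\subsection{Examples}

\subsubsection{Gamma waiting times}

\begin{proposition}
Let $\psi$ be the gamma law with mean one and shape parameter $k$. If $k\le3/2$, then $\Var(\psi)\ge2/3$, Condition \ref{cond:spec} holds with $v=2/3$, and Condition \ref{cond:laplace} holds. If $k>3/2$, then all three statements fail.
\end{proposition}

\begin{proof}
We have $\Var(\psi)=1/k$. If $k>3/2$, the two conditions fail for small $\omega$ and $\lambda$. Let $k\le3/2$ and put $w=(1+i\omega)^k$. Condition \ref{cond:spec} with $v=2/3$ is equivalent to $|w+2|\ge3$. This holds with equality at $\omega=0$, and for $\omega>0$ and $r=|1+i\omega|$,
\begin{equation*}
\frac{{\rm d}}{{\rm d}\omega}|w+2|^2=2kr^{k-1}\Big[r^{k-1}\omega-2\sin\big((k-1)\arctan\omega\big)\Big]\ge0 .
\end{equation*}

Since $\psi(e^{-\lambda\tau})$ is nonincreasing in $k$ for every real $\lambda$, it suffices to check Condition \ref{cond:laplace} for $k=3/2$. Item (a) follows from $(1+u/3)^3\le1+u+u^2/3+2u^3/45\le\cosh^2\sqrt u$ with $u=2\lambda$. Item (b) reads $-\frac32\log(1-\frac13\alpha\tanh\alpha)\ge\log\cosh\alpha$ for $\alpha\tanh\alpha<3$. Both sides vanish at $0$. With $m=\tanh\alpha$, the inequality between their derivatives reduces to $\alpha(1-m^2/3)\ge m$, which is $K(2/3)=1$.
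\end{proof}

The three properties are preserved when the waiting time is multiplied by an independent positive variable with mean one. This follows from the convexity of the constraint in Condition \ref{cond:spec} and from Jensen's inequality. In particular, they hold for all mixtures of exponential laws with finite mean, including those with power-law tails.

\subsubsection{The jump rate does not control the precision}\label{sec:activity}
One may ask whether $T$ can be replaced in Theorem \ref{thm:var} by the mean time $1/A$ between jumps, as it can for Markov chains. It cannot. Start from the $(\delta_1,m)$-walk, fix $L>0$, and attach two states $x',x''$ to each state $x$. From $x$, jump to $x'$ with probability $\epsilon$, and otherwise jump as before. From $x'$, jump to $x$ with probability $\epsilon/L$, and otherwise to $x''$. From $x''$, return to $x'$. The waiting times at the new states are equal to $\epsilon$.

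Between two consecutive visits to the ring, the time spent in the new states has mean and second moment $O(\epsilon)$, while the mean number of jumps out of these states is $2L-\epsilon$. The new edges carry no stationary current. Hence, as $\epsilon\to0$,
\begin{equation*}
j\to m,\qquad\sigma\to s(m),\qquad\Delta\to1-m^2,\qquad A\to1+2L .
\end{equation*}
Taking $m$ close to $1$, we can make $j^2/(\sigma\Delta)$ arbitrarily large while $\sigma/A$ stays close to any prescribed positive number. In particular, the inequality $j^2/\Delta\le A(e^{\sigma/A}-1)/2$, which holds in discrete time \cite{PV} and is stated for semi-Markov processes in \cite[Eq.~(18)]{EMS}, cannot hold without a restriction on how the waiting times vary with the state.

\section{Proof of Theorem \ref{thm:var}}\label{sec:proofvar}
Both variance bounds rest on the following inequality for the embedded chain. We write $\|F\|^2=\sum_{x,y}q(x,y)|F(x,y)|^2$, and we regard a function of $x$ as a function on $E$.

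\begin{lemma}\label{lem:quadratic}
Let $a:E\to\mathbb{C}$ be antisymmetric with $\|a\|<\infty$, and let $b(x)=\sum_yp_{xy}a(x,y)$. Then for every $v\in[0,1]$,
\begin{equation}\label{quadratic}
\|a\|^2-(1-v)\|b\|^2\ \ge\ \frac{2K(v)}{\sigma}\Big|\sum_{x,y}q(x,y)a(x,y)\Big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By adding the inequalities for the real and imaginary parts, we may assume that $a$ is real. Jensen's inequality gives $\|b\|\le\|a\|$, so all sums below converge absolutely. Put $k=1-v$ and
\begin{equation*}
b_+(x,y)=\frac{b(x)+b(y)}2,\qquad b_-(x,y)=\frac{b(x)-b(y)}2,\qquad a'=a-kb_- .
\end{equation*}
The second identity in \eqref{basic} shows that $\langle m(x,y)(g(x)-g(y))\rangle=0$ for every $\nu$-integrable $g$. Applying it to $g=b$ and to $g=b^2$, we obtain
\begin{equation}\label{cancel}
\langle mb_-\rangle=0,\qquad\langle mb_-b_+\rangle=0 .
\end{equation}
Discarding antisymmetric terms, we find $\|a\|^2=\langle a^2\rangle$ and two expressions for $\|b\|^2$:
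\begin{equation*}
\|b\|^2=\langle b_+^2+b_-^2\rangle,\qquad\|b\|^2=\sum_{x,y}q(x,y)a(x,y)b(x)=\langle ab_-+mab_+\rangle .
\end{equation*}
Write $\|b\|^2$ as twice the second expression minus the first. Using \eqref{cancel}, we get
\begin{align*}
\|a\|^2-k\|b\|^2&=\big\langle a^2-2kab_--2kma'b_++kb_+^2+kb_-^2\big\rangle\\
&=\big\langle(1-km^2)a'^2+k(1-k)b_-^2+k(b_+-ma')^2\big\rangle\ \ge\ \big\langle(1-km^2)a'^2\big\rangle .
\end{align*}
Moreover, $\sum q(x,y)a(x,y)=\langle ma\rangle=\langle ma'\rangle$ by \eqref{cancel}, and $2K(v)m^2\le(1-km^2)s(m)$ by \eqref{defK}. The Cauchy-Schwarz inequality therefore gives
\begin{equation*}
2K(v)\langle ma'\rangle^2\le\langle s(m)\rangle\,\big\langle(1-km^2)a'^2\big\rangle .
\end{equation*}
Since $\langle s(m)\rangle=\sigma$, this proves \eqref{quadratic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We may assume that $\Delta<\infty$ and, after rescaling $d$, that $j=1$. Recall that the mean number of jumps along $(x,y)$ in a cycle from $o$ to $o$ is $q(x,y)/q_o$. Hence $\sum_{k\le T_o}(|d_k|+\tau_k)$ is integrable under $\Pnum_o$, and by irreducibility under every $\Pnum_x$. Define
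\begin{equation*}
u(x)=\Enum_x\sum_{k=1}^{T_o}(d_k-\tau_k),\qquad a(x,y)=d(x,y)+u(y)-u(x).
\end{equation*}
Then $a$ is antisymmetric and $u(o)=(j-1)/q_o=0$. Conditioning on the first step gives
\begin{equation}\label{poisson}
b(x):=\sum_yp_{xy}a(x,y)=\bt_x .
\end{equation}
Under $\Pnum_o$, the conditional expectation of $Y$ given the first $n$ steps is $\sum_{k\le n\wedge T_o}(a(X_{k-1},X_k)-\tau_k)$. This martingale converges to $Y$ in $L^2$ and has orthogonal increments. Therefore
\begin{equation}\label{varformula}
\Delta=\sum_{x,y}q(x,y)\,\psi_{xy}\big((a(x,y)-\tau)^2\big)=R+\sum_{x,y}q(x,y)\big(a(x,y)-\bt_{xy}\big)^2 .
\end{equation}
In particular, $\|a\|<\infty$. By \eqref{poisson}, we have $\|b\|^2=T$, $\sum q(x,y)a(x,y)=1$, and $\|a-b\|^2=\|a\|^2-T$. Apply Lemma \ref{lem:quadratic} with the value $v$ that Lemma \ref{lem:K}(b) associates with $m_*$. Since $s(m_*)=\sigma T$, we obtain
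\begin{equation*}
\|a-b\|^2\ge\frac{2K(v)}\sigma-vT=T\big(m_*^{-2}-1+v\big)-vT=T(m_*^{-2}-1).
\end{equation*}
By the triangle inequality, the last sum in \eqref{varformula} is at least $(\|a-b\|-\sqrt U)_+^2$. This proves \eqref{mainvar}.

Now consider a biased walk with mean waiting time $\bt$, and let $\delta=(\psi_+(\tau)-\psi_-(\tau))/2\ge0$. Then $\bt_{xy}=\bt+\delta(d(x,y)-m)$, which implies $\delta<\bt/m$. We have $j=m/\bt$, $T=\bt$, $\sigma=s(m)/\bt$, and $U=\delta^2(1-m^2)/\bt$, so that $m_*=m$. By Wald's identity $u=0$, and \eqref{varformula} applied to $d/j$ gives
\begin{equation*}
\frac{\Delta}{j^2}=R+\frac{1-m^2}{\bt}\Big(\frac{\bt}{m}-\delta\Big)^2 .
\end{equation*}
This is equality in \eqref{mainvar}. When $\psi_+=\psi_-$, the mean and variance of this law and the bias $m$ can be chosen to give any values of $T$, $R$, and $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:prooffinite}
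Under the Palm measure $\Pnum^0$ of the stationary process, $S_0=0$ and $(X_k,\tau_k)_{k\in\mathbb{Z}}$ is the two-sided stationary Markov renewal sequence. Define the symmetric signed measure
\begin{equation*}
M(\cdot)=A\,\Enum^0\Big[d_0\sum_{k\in\mathbb{Z}}d_k1_{(S_k\in\,\cdot\,)}\Big].
\end{equation*}
By the refined Campbell formula \cite[Chapter 13]{DVJ}, the same expression with $|d|$ in place of $d$ gives mass at most $2\Enum(Z^2)$ to every unit interval. In particular, $\|d\|<\infty$. The same formula shows that, for bounded complex $f$ decaying exponentially at infinity, $\Enum J(f)=j\int f$ and
\begin{equation}\label{campbell}
\Var\big(J(f)\big)=\int f^*(r)\,\big(M({\rm d}r)-j^2{\rm d}r\big),\qquad f^*(r)=\int f(t+r)\overline{f(t)}\,{\rm d}t .
\end{equation}
Let $z=\lambda+i\omega$ with $\lambda>0$, and let $f_z(t)=\sqrt{2\lambda}\,e^{-zt}1_{(t>0)}$. Then $\int|f_z|^2=1$ and $f_z^*(r)=e^{-\lambda|r|-i\omega r}$. Hence
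\begin{equation}\label{defF}
\Var\big(J(f_z)\big)=F(z)-\frac{2\lambda j^2}{|z|^2},\qquad F(z)=\|d\|^2+2A\re\Enum^0\sum_{k\ge1}d_0d_ke^{-zS_k}.
\end{equation}

\begin{lemma}\label{lem:spectrum}
Under the hypotheses of Theorem \ref{thm:finite}(a), we have $F(z)\ge2K(v)j^2/\sigma$ whenever $\re z>0$.
\end{lemma}

\begin{proof}
For $0<\eta<1$, let $F_\eta(z)$ be obtained by inserting the factor $\eta^k$ in the series in \eqref{defF}. By dominated convergence, it suffices to prove the bound for $F_\eta(z)$. Put $\varphi_x=\eta\,\psi_x(e^{-z\tau})$.

The set $\{w\in\mathbb{C}:|w|^2+v|1-w|^2\le1\}$ is closed and convex. It contains $0$ and all values of the characteristic function of $\psi_x$. The number $\psi_x(e^{-z\tau})$ is an average of these values against a Cauchy distribution, so the set contains $\varphi_x$ as well. Therefore
\begin{equation}\label{disc}
2\re\frac{\varphi_x}{1-\varphi_x}=\frac{1-|\varphi_x|^2}{|1-\varphi_x|^2}-1\ge v-1 .
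\end{equation}

Let $u(x)=\Enum_x\sum_{k\ge1}\eta^ke^{-zS_k}d_k$. The $k$th term has norm at most $\eta^k\|d\|$, and hence $\|u\|<\infty$. By Assumption \ref{ass:dti},
\begin{equation*}
u(x)=\varphi_x\sum_yp_{xy}\big(d(x,y)+u(y)\big).
\end{equation*}
Let $a(x,y)=d(x,y)+u(y)-u(x)$ and $b(x)=\sum_yp_{xy}a(x,y)$. The last equation says that $u=\varphi b/(1-\varphi)$. Since $q$ is stationary, $\sum q(x,y)a(x,y)=j$ and
\begin{align*}
F_\eta(z)&=\|d\|^2+2\re\sum_{x,y}q(x,y)d(x,y)u(y)=\sum_{x,y}q(x,y)|d(x,y)+u(y)|^2-\|u\|^2\\
&=\|a+u\|^2-\|u\|^2=\|a\|^2+2\re\sum_xq_x\overline{b(x)}u(x).
\end{align*}
By \eqref{disc}, this is at least $\|a\|^2-(1-v)\|b\|^2$, and Lemma \ref{lem:quadratic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(a) Let $f$ be real, bounded, and compactly supported, with Fourier transform $\hat f$. Then $f^*(r)=\frac1{2\pi}\int|\hat f(\omega)|^2e^{-i\omega r}{\rm d}\omega$. By Fubini's theorem and \eqref{campbell},
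\begin{equation*}
\int f^*(r)e^{-\lambda|r|}\big(M({\rm d}r)-j^2{\rm d}r\big)=\frac1{2\pi}\int|\hat f(\omega)|^2\Var\big(J(f_{\lambda+i\omega})\big)\,{\rm d}\omega .
\end{equation*}
As $\lambda\downarrow0$, the left side tends to $\Var(J(f))$. The variance on the right is nonnegative. By \eqref{defF} and Lemma \ref{lem:spectrum}, its lower limit is at least $2K(v)j^2/\sigma$ for every $\omega\neq0$. Fatou's lemma and Plancherel's identity give \eqref{mainfinite}.

(b) For the $(\psi,m)$-walk, $F(z)=1+2m^2\re[\varphi/(1-\varphi)]$ with $\varphi=\psi(e^{-z\tau})$. If $\psi(e^{i\omega\tau})\neq1$, it follows that
\begin{equation*}
\lim_{\lambda\downarrow0}\Var\big(J(f_{\lambda+i\omega})\big)=1-m^2+m^2\Gamma(\omega),\qquad\Gamma(\omega)=\frac{1-|\psi(e^{i\omega\tau})|^2}{|1-\psi(e^{i\omega\tau})|^2}.
\end{equation*}
Suppose that \eqref{mainfinite} holds for all these walks with a constant $K'$. By truncation it holds for the real and imaginary parts of $f_z$, and hence for $f_z$. Thus $K'\le(1-m^2+m^2\Gamma(\omega))s(m)/(2m^2)$ for all such $\omega$ and all $m$, that is, $K'\le K(\inf\Gamma)$. Since $v=\min(1,\inf\Gamma)$ and $K=1$ on $[2/3,\infty)$, we conclude that $K'\le K(v)$.
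\end{proof}

\section{Proof of Theorem \ref{thm:LD}}\label{sec:proofLD}
Assumption \ref{ass:dti} holds throughout this section, and we write $B=B_\cW$. The substitution $m=\tanh\alpha$, $z=\beta-\alpha$ turns \eqref{defB} into
\begin{equation}\label{Whyp}
W_{\psi,m}(\theta)=\sup\Big\{\theta(\beta-\alpha)\tanh\alpha-\lambda:\ \psi(e^{-\lambda\tau})\le\frac{\cosh\alpha}{\cosh\beta}\Big\},\qquad s(m)=2\alpha\tanh\alpha .
\end{equation}
The function $B$ is convex and nonnegative. By Jensen's inequality, the constraint in \eqref{defB} implies $\lambda\ge mz$. Together with the symmetry $\beta\mapsto-\beta$ in \eqref{Whyp}, this gives
\begin{equation}\label{Bsym}
B(1)=0,\qquad B(-\theta)=B(\theta)+\theta .
\end{equation}

\subsection{Trial pairs}
A \emph{trial pair} $(Q,\Psi')$ consists of a flow $Q:E\to(0,\infty)$ and of laws $\Psi'=(\psi'_x)_{x\in V}$ on $(0,\infty)$. We require that $Q/c$ is bounded and that $\sum_yQ(x,y)=\sum_yQ(y,x)=:Q_x$ for all $x$. The \emph{duration} and the \emph{cost} of the pair are
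\begin{equation}\label{cost}
D=\sum_xQ_x\psi'_x(\tau),\qquad\mathcal{I}(Q,\Psi')=\sum_{x,y}Q(x,y)\log\frac{Q(x,y)}{Q_xp_{xy}}+\sum_xQ_xH(\psi'_x|\psi_x),
\end{equation}
where $H$ is the relative entropy. When $D=1$, the cost is the joint rate function of \cite{MZ,JJW} at the flow $Q$ and the measure $Q_x\,r\,\psi'_x({\rm d}r)$. We say that the pair has \emph{speed} $\theta$ if the antisymmetric part of $Q$ is $\theta cm$, in which case $\sum Q(x,y)d(x,y)=\theta j$. The stationary pair $(q,(\psi_x))$ has duration one, speed one, and cost zero.

The next two lemmas are standard. We include their proofs because we do not assume local finiteness or exponential moments.

\begin{lemma}\label{lem:trial}
Let $(Q,\Psi')$ be a trial pair with duration one, speed $\theta$, and finite cost $\mathcal{I}$.
\begin{itemize}
\item[(a)] The left side of \eqref{mainLD} is at least $-\mathcal{I}$.
\item[(b)] Reversing the flow gives a trial pair with duration one, speed $-\theta$, and cost $\mathcal{I}+\theta\sigma$.
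\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Pnum'_x$ be the law of the process with transition probabilities $Q(x,y)/Q_x$ and waiting time laws $\psi'_x$. Its embedded chain is irreducible, with invariant distribution $Q_x/|Q|$, where $|Q|=\sum_xQ_x$. Let $L_n$ be the logarithm of the density of $\Pnum'_x$ with respect to $\Pnum_x$ on the first $n$ steps. By the ergodic theorem, $\Pnum'_x$-almost surely,
\begin{equation*}
S_n/n\to1/|Q|,\qquad L_n/n\to\mathcal{I}/|Q|,\qquad J_t/t\to\theta j .
\end{equation*}
For $\eta>0$ and $n=\lceil(1+\eta)|Q|t\rceil$, the event
\begin{equation*}
G_t=\big\{S_n>t,\ |J_t/t-\theta j|<\epsilon,\ L_n\le t((1+\eta)\mathcal{I}+\eta)\big\}
\end{equation*}
depends only on the first $n$ steps, and $\Pnum'_x(G_t)\to1$. Since $\Pnum_x(G_t)\ge\Enum'_x(e^{-L_n}1_{G_t})$, the claim follows on letting $\eta\downarrow0$.

(b) The first sum in the cost equals $\sum Q\log(Q/q)-\sum_xQ_x\log(Q_x/q_x)$. Both series converge absolutely, because $Q/c$ is bounded and $\sigma<\infty$ implies $\langle|\log(1+m)|\rangle<\infty$. Reversal leaves each $Q_x$ unchanged. It therefore increases the cost by $\sum Q(x,y)\log(q(x,y)/q(y,x))=\theta\langle s(m)\rangle=\theta\sigma$.
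\end{proof}

For a shape $\psi$, let $G^*_\psi(a)=\sup_{\lambda\in\Rnum}\{-\lambda a-\log\psi(e^{-\lambda\tau})\}$ be its Cram\'er transform. By Jensen's inequality, $G^*_\psi(1)=0$, and the supremum may be restricted to $\lambda\ge0$ if $a<1$ and to $\lambda\le0$ if $a>1$.

\begin{lemma}\label{lem:cramer}
If $a>0$, $G^*_\psi(a)<\infty$, and $\eta>0$, then some law $\psi'$ with mean $a$ satisfies $H(\psi'|\psi)\le G^*_\psi(a)+\eta$.
\end{lemma}

\begin{proof}
If $\psi$ does not charge both $(0,a)$ and $(a,\infty)$, then $G^*_\psi(a)=-\log\psi(\{a\})$ and we take $\psi'=\delta_a$. Otherwise we use the truncation from the proof of Cram\'er's theorem \cite{DZ}. For large $n$, the concave function $g_n(\lambda)=-\lambda a-\log\psi(e^{-\lambda\tau}1_{(\tau\le n)})$ tends to $-\infty$ as $|\lambda|\to\infty$. If $\lambda_n$ is its maximizer, the law proportional to $e^{-\lambda_nr}1_{(r\le n)}\psi({\rm d}r)$ has mean $a$ and relative entropy $\max g_n$. These maxima decrease to a limit $h\ge0$. The sets $\{g_n\ge h\}$ are nonempty, compact, and decreasing, so they have a common point. Monotone convergence at this point gives $h\le G^*_\psi(a)$.
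\end{proof}

\subsection{An auxiliary convex function}
Fix $\kappa>1$. For $\alpha,\beta>0$, put
\begin{equation}\label{defrho}
\Phi(\alpha,\beta)=\frac{\beta+\sinh^2\alpha\coth\beta}{\alpha+\sinh\alpha\cosh\alpha},\qquad
\rho=\frac{\tanh\alpha}{\tanh\beta},\qquad\ell=\log\frac{\cosh\beta}{\cosh\alpha},\qquad\chi=\frac{\sinh\beta}{\sinh\alpha}=\frac{e^\ell}{\rho}.
\end{equation}
The equation $\Phi=\kappa$ describes the critical points of $(\beta-\kappa\alpha)\tanh\alpha$ at fixed $\ell$, which is how it arises from \eqref{Whyp}. It can be rewritten as
\begin{equation}\label{curve}
\beta-\kappa\alpha=(\kappa-\rho)\sinh\alpha\cosh\alpha .
\end{equation}
For fixed $\alpha$, the derivative $\partial_\beta\Phi$ has the sign of $\beta-\alpha$. Moreover, $\Phi(\alpha,\alpha)=1$, and $\Phi\to\infty$ as $\beta\to0$ or $\beta\to\infty$. Hence the level set $\Phi=\kappa$ consists of two smooth branches $\beta=\beta(\alpha)$, $\alpha>0$: an \emph{upper} one with $\beta>\alpha$ and a \emph{lower} one with $\beta<\alpha$. On either branch, we regard $\rho$, $\ell$, $\chi$, and
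\begin{equation}\label{defgamma}
\gamma=\rho\ell-(\beta-\kappa\alpha)\tanh\alpha
\end{equation}
as functions of $\alpha$.

\begin{lemma}\label{lem:curve}
The following statements hold on either branch.
\begin{itemize}
\item[(a)] The functions $\beta,\rho,\ell,\gamma$ extend continuously to $\alpha=0$, with $\beta(0)=\ell(0)=\gamma(0)=0$. The function $\rho$ is strictly monotone, takes values in $[1/(2\kappa),2\kappa]$, and satisfies $\rho(\alpha)>\tanh\alpha$.
\item[(b)] The function $\ell$ maps $(0,\infty)$ onto $(0,\infty)$ on the upper branch, and onto $(-\infty,0)$ on the lower branch.
\item[(c)] Define $g$ on the interval $\Lambda=\rho([0,\infty))$ by $g(\rho(\alpha))=\gamma(\alpha)$. Then $g\ge0$ and $g'(\rho(\alpha))=\ell(\alpha)$. The function $g(r)-r\log r$ is convex, and hence so is $g$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, along either branch,
\begin{equation}\label{monotone}
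|\log\rho|\ \text{is strictly decreasing and}\ |\log\chi|\ \text{is strictly increasing in }\alpha .
\end{equation}
Write $\Phi=\Phi_1/\Phi_2$ for the quotient in \eqref{defrho}. Direct differentiation gives
\begin{equation}\label{derivs}
\Phi_2'=2\cosh^2\alpha,\qquad\partial_\alpha\Phi_1=2\rho\cosh^2\alpha,\qquad\partial_\beta\Phi_1=1-\chi^{-2}=(1-\rho^2)\cosh^2\alpha .
\end{equation}
Thus, along any smooth curve in the $(\alpha,\beta)$-plane parametrized by $\alpha$,
\begin{equation}\label{ratio}
\frac{{\rm d}\Phi_1}{{\rm d}\Phi_2}=\rho+\frac{1-\rho^2}2\,\frac{{\rm d}\beta}{{\rm d}\alpha}.
\end{equation}
On a curve where $\chi\neq1$ is constant, ${\rm d}\beta/{\rm d}\alpha=1/\rho$, so \eqref{ratio} equals $(\rho+1/\rho)/2$. This is strictly decreasing in $\alpha$, because $\rho$ moves monotonically towards $1$ by the last identity in \eqref{derivs}. On a curve where $\rho\neq1$ is constant, ${\rm d}\beta/{\rm d}\alpha=\cosh^2\beta/(\rho\cosh^2\alpha)$, so \eqref{ratio} equals
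\begin{equation*}
\rho+\frac{\rho(1-\rho^2)}{2\big(\rho^2-(1-\rho^2)\sinh^2\alpha\big)},
\end{equation*}
which is strictly increasing in $\alpha$. Both kinds of curves start at the origin, where $\Phi_1$ and $\Phi_2$ tend to $0$. Hence $\Phi$ is the running average of \eqref{ratio} with respect to ${\rm d}\Phi_2$. It follows that $\Phi$ strictly decreases along the level curves of $\chi$ and strictly increases along those of $\rho$.

Now let $0<\alpha_1<\alpha_2$. Follow the level curves of $\rho$ and of $\chi$ through $(\alpha_2,\beta(\alpha_2))$ back to points $(\alpha_1,\beta_\rho)$ and $(\alpha_1,\beta_\chi)$. These points lie on the same side of the diagonal as the branch, and $\Phi(\alpha_1,\beta_\rho)<\kappa<\Phi(\alpha_1,\beta_\chi)$. Therefore
\begin{equation*}
|\beta_\rho-\alpha_1|<|\beta(\alpha_1)-\alpha_1|<|\beta_\chi-\alpha_1| .
\end{equation*}
At fixed $\alpha$, both $|\log\rho|$ and $|\log\chi|$ increase as $\beta$ moves away from $\alpha$. This proves \eqref{monotone}. On the upper branch, $\rho<1<\chi$, so $\rho$ and $\chi$ both increase with $\alpha$. On the lower branch, $\chi<1<\rho$, so both decrease. In either case, $\chi$ is an increasing function of $\rho$.

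(a) By \eqref{curve}, $\beta+\rho\sinh\alpha\cosh\alpha=\kappa(\alpha+\sinh\alpha\cosh\alpha)\le2\kappa\sinh\alpha\cosh\alpha$. Hence $\rho\le2\kappa$ and $\beta\to0$ as $\alpha\to0$. Also $\rho\ge\tanh\alpha/\beta\ge1/(2\kappa\cosh^2\alpha)$, so that $\rho(0+)\ge1/(2\kappa)$. Together with the monotonicity of $\rho$ and the inequality $\tanh\beta<1$, this proves (a).

(b) The function $\ell$ has the sign of $\beta-\alpha$. On the upper branch $\rho<\kappa$, so \eqref{curve} gives $\beta>\kappa\alpha$, and $\ell\to\infty$ as $\alpha\to\infty$. On the lower branch $\beta<\kappa\alpha$, so \eqref{curve} gives $\rho>\kappa$. Then $\tanh\beta<1/\kappa$, and $\ell\to-\infty$. The claim follows by continuity.

(c) Since $\rho\ell'=(\beta'-\rho)\tanh\alpha$, differentiating \eqref{defgamma} and using \eqref{curve} gives
\begin{equation*}
\gamma'-\ell\rho'=(\kappa-\rho)\tanh\alpha-\frac{\beta-\kappa\alpha}{\cosh^2\alpha}=0 .
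\end{equation*}
Thus $\gamma=\int_0^\alpha\ell\,{\rm d}\rho$, and so $g'=\ell$. Since $\ell\rho'\ge0$ on both branches, we have $g\ge0$. Finally, the derivative of $g(r)-r\log r$ at $r=\rho$ is $\ell-\log\rho-1=\log\chi-1$, which is an increasing function of $\rho$.
\end{proof}

\subsection{Construction of the trial pair}

\begin{proposition}\label{prop:pair}
Suppose that the shapes of all $\psi_x$ belong to $\cW$. Let $\theta>0$, $\theta\ne1$, and $B(\theta)<B'<\infty$. Then for every $\eta>0$, there is a trial pair with duration one, speed $\theta$, and cost at most $\sigma B'+\eta$.
\end{proposition}

\begin{proof}
Put $\kappa=1+2B'/\theta>1$. We use Lemma \ref{lem:curve} on the upper branch if $\theta>1$ and on the lower branch if $\theta<1$. By \eqref{Whyp}, the inequality $B(\theta)\le B'$ means that, for all $\psi\in\cW$, $\alpha>0$, and $\beta,\lambda\in\Rnum$,
\begin{equation}\label{hyp}
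\psi(e^{-\lambda\tau})\le\frac{\cosh\alpha}{\cosh\beta}\quad\Longrightarrow\quad\lambda\ge\theta(\beta-\kappa\alpha)\tanh\alpha .
\end{equation}

\emph{Step 1: the flow.} For $(x,y)\in E$, define
\begin{equation*}
\rho_{xy}=\rho\big(\artanh|m(x,y)|\big),\qquad\rho_x=\frac1{q_x}\sum_yc(x,y)\rho_{xy},\qquad Q(x,y)=\theta c(x,y)\big(\rho_{xy}+m(x,y)\big).
\end{equation*}
By Lemma \ref{lem:curve}(a), $Q$ is positive and $Q/c$ is bounded. Its antisymmetric part is $\theta cm$. By \eqref{basic}, the flows into and out of $x$ are both equal to $Q_x=\theta q_x\rho_x$, and $\rho_x$ is an average of points of $\Lambda$, so that $\rho_x\in\Lambda$. The first sum in the cost \eqref{cost} is
\begin{equation*}
\mathcal{I}_1=\theta\Big\langle(\rho_{xy}+m)\log\frac{\rho_{xy}+m}{1+m}\Big\rangle-\theta\sum_xq_x\rho_x\log\rho_x ,
\end{equation*}
where both series converge absolutely, as in Lemma \ref{lem:trial}(b). On an edge with $|m|=\tanh\alpha$, we have $1\pm|m|=e^{\pm\alpha}/\cosh\alpha$ and $\rho\pm|m|=\rho e^{\pm\beta}/\cosh\beta$. Averaging over the two orientations of the edge and using \eqref{defgamma}, we find
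\begin{align*}
\frac12\sum_\pm(\rho\pm m)\log\frac{\rho\pm m}{1\pm m}&=\rho\log\rho-\rho\ell+(\beta-\alpha)\tanh\alpha\\
&=\frac{\kappa-1}2\,s(m)-\big(g(\rho)-\rho\log\rho\big).
\end{align*}
We now apply Jensen's inequality at each state $x$ to the convex function $g(r)-r\log r$, with the weights $c(x,y)/q_x$. The terms $\rho_x\log\rho_x$ cancel. Since $\theta(\kappa-1)/2=B'$, we obtain
\begin{equation}\label{jumpcost}
\mathcal{I}_1\le\sigma B'-\theta\sum_xq_xg(\rho_x).
\end{equation}

\emph{Step 2: the waiting times.} We show that the last sum in \eqref{jumpcost} pays for the change of the waiting times. Fix $x$, let $\psi$ be the shape of $\psi_x$, and put $n_x=\theta\rho_x=Q_x/q_x$. Let $\lambda\neq0$ have the sign of $\theta-1$, with $\psi(e^{-\lambda\tau})<\infty$. Then $-\log\psi(e^{-\lambda\tau})$ has the same sign, so by Lemma \ref{lem:curve}(b) it equals $\ell(\alpha)$ for some $\alpha>0$. By \eqref{hyp}, \eqref{defgamma}, and the convexity of $g$,
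\begin{equation*}
\lambda\ge\theta\big[\rho(\alpha)\ell(\alpha)-g(\rho(\alpha))\big]\ge\theta\big[\rho_x\ell(\alpha)-g(\rho_x)\big].
\end{equation*}
In other words,
\begin{equation}\label{onesided}
-\lambda-n_x\log\psi(e^{-\lambda\tau})\le\theta g(\rho_x).
\end{equation}
Since $g\ge0$, this also holds if $\lambda=0$, and it is trivial if $\psi(e^{-\lambda\tau})=\infty$. Set
\begin{equation*}
a_x=\min(1,1/n_x)\quad\text{if }\theta>1,\qquad a_x=\max(1,1/n_x)\quad\text{if }\theta<1 .
\end{equation*}
If $a_x=1$, then $G^*_\psi(a_x)=0$. Otherwise $a_x=1/n_x$, and the supremum defining $G^*_\psi(a_x)$ may be restricted to the values of $\lambda$ covered by \eqref{onesided}. In both cases, $n_xG^*_\psi(a_x)\le\theta g(\rho_x)$. By Lemma \ref{lem:cramer} and scaling, there are laws $\psi'_x$ with means $a_x\bt_x$ such that
\begin{equation*}
\sum_xQ_xH(\psi'_x|\psi_x)\le\theta\sum_xq_xg(\rho_x)+\eta .
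\end{equation*}
By \eqref{jumpcost}, the pair $(Q,\Psi')$ has speed $\theta$ and cost at most $\sigma B'+\eta$. Its duration $D=\sum_xq_x\bt_xn_xa_x$ is finite. It satisfies $D\le1$ if $\theta>1$, and $D\ge1$ if $\theta<1$.

\emph{Step 3: the duration.} Put
\begin{equation*}
w_1=\frac{\theta-1}{\theta-D}\in(0,1],\qquad w_0=\frac{\theta(1-D)}{\theta-D}\ge0,
\end{equation*}
so that $w_1D+w_0=1$ and $w_1\theta+w_0=\theta$. Consider the flow $w_1Q+w_0q$, with the waiting time law at $x$ proportional to $w_1Q_x\psi'_x+w_0q_x\psi_x$. This trial pair has duration one and speed $\theta$. By the convexity of the relative entropy, its cost is at most $w_1\mathcal{I}(Q,\Psi')\le\sigma B'+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
(a) We may assume that $B(\theta)<\infty$. For $\theta>0$, apply Lemma \ref{lem:trial}(a) to the pair from Proposition \ref{prop:pair}, or to the stationary pair if $\theta=1$, and let $B'\downarrow B(\theta)$ and $\eta\downarrow0$. For $\theta<0$, reverse the pairs with speed $|\theta|$ and use Lemma \ref{lem:trial}(b) and \eqref{Bsym}. For $\theta=0$, note that $(-\epsilon,\epsilon)$ is a neighborhood of $\theta'j$ for small $\theta'>0$, and that $B(\theta')\le B(0)$ by convexity and \eqref{Bsym}.

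(b) Consider the $(\psi,m)$-walk. Let $h=\cosh z+m\sinh z$ and $\varphi=\psi(e^{-\lambda\tau})$, and suppose that $h\varphi<1$. On $\{N_t=n\}$ we have $S_n\le t<S_{n+1}$. Hence the exponential Chebyshev inequality gives $\Pnum_x(N_t=n)\le\max(1,\varphi)\varphi^ne^{\lambda t}$ for either sign of $\lambda$. It follows that
\begin{equation*}
\Enum_x\big(e^{zJ_t}\big)=\sum_{n\ge0}h^n\Pnum_x(N_t=n)\le\frac{\max(1,\varphi)}{1-h\varphi}\,e^{\lambda t},
\end{equation*}
and therefore
\begin{equation*}
\varlimsup_{t\to\infty}\frac1t\log\Pnum_x\big(|J_t/t-\theta m|<\epsilon\big)\le-(\theta mz-\lambda)+|z|\epsilon .
\end{equation*}
Making the constraint in \eqref{defB} strict does not change the supremum, since $\lambda$ can be increased slightly. Thus, if $B''<B(\theta)$, we can choose $\psi\in\cW$, $m$, $z$, $\lambda$, and $\epsilon$ so that the right side is less than $-s(m)B''=-\sigma B''$.
\end{proof}

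\section{Proof of Theorem \ref{thm:parabola}}\label{sec:proofparabola}
For $\alpha>0$ and $\beta\ge0$, put $\lambda(\alpha,\beta)=(\beta^2-\alpha^2)\tanh\alpha/(2\alpha)$. We need one more monotonicity property.

\begin{lemma}\label{lem:product}
On each level set $\{\lambda(\alpha,\beta)=\lambda\}$, the ratio $\cosh\beta/\cosh\alpha$ is nondecreasing in $\alpha$. If $\lambda>0$, it tends to $\cosh\sqrt{2\lambda}$ as $\alpha\downarrow0$.
\end{lemma}

\begin{proof}
Let $r_k=(k+\frac12)\pi$ for $k\ge0$. The product expansion of $\cosh$ gives
\begin{equation*}
\frac{\cosh\beta}{\cosh\alpha}=\prod_{k\ge0}\frac{\beta^2+r_k^2}{\alpha^2+r_k^2}=\prod_{k\ge0}\big(1+\lambda w_k(\alpha)\big),\qquad w_k(\alpha)=\frac{2\alpha\coth\alpha}{\alpha^2+r_k^2}.
\end{equation*}
All factors are positive, and $\sum_kw_k(\alpha)=1$ by the partial fraction expansion of $\tanh$. Let $\alpha<\alpha'$ and write $w_k=w_k(\alpha)$ and $w_k'=w_k(\alpha')$. The ratio $w_k/w_k'$ is decreasing in $k$, so there is $k_0$ such that $w_k\ge w_k'$ for $k\le k_0$ and $w_k\le w_k'$ for $k>k_0$. For either sign of $\lambda$, the numbers $h_k=\lambda/(1+\lambda w_k')$ are bounded and nondecreasing in $k$. By the concavity of the logarithm,
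\begin{equation*}
\sum_k\log\frac{1+\lambda w_k}{1+\lambda w_k'}\le\sum_kh_k(w_k-w_k')\le h_{k_0}\sum_k(w_k-w_k')=0 .
\end{equation*}
The last claim holds because $\beta^2=\alpha^2+2\lambda\alpha\coth\alpha\to2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabola}]
It suffices to consider $\cW=\{\psi\}$ and, by \eqref{Bsym}, $\theta\ge0$. By \eqref{Whyp}, the inequality $B(\theta)\le(\theta-1)^2/4$ means that, for all $\alpha>0$, $\beta\ge0$, and $\lambda\in\Rnum$,
\begin{equation}\label{imp}
\psi(e^{-\lambda\tau})\le\frac{\cosh\alpha}{\cosh\beta}\quad\Longrightarrow\quad\lambda\ge\Big(\theta\beta-\frac{\theta^2+1}2\,\alpha\Big)\tanh\alpha .
\end{equation}
This always holds for $\theta=1$, since $B(1)=0$. The right side is concave in $\theta$ and attains its maximum $\lambda(\alpha,\beta)$ at $\theta=\beta/\alpha$. Hence \eqref{imp} holds for all $\theta\ge1$ (respectively, for all $0\le\theta\le1$) if and only if
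\begin{equation}\label{imp2}
\psi(e^{-\lambda\tau})>\frac{\cosh\alpha}{\cosh\beta}\quad\text{whenever }\lambda<\lambda(\alpha,\beta)
\end{equation}
holds for all $\beta>\alpha>0$ (respectively, for all $0\le\beta<\alpha$). On either of these two ranges, \eqref{imp2} is equivalent to
\begin{equation}\label{imp3}
\psi\big(e^{-\lambda(\alpha,\beta)\tau}\big)\ge\frac{\cosh\alpha}{\cosh\beta}.
\end{equation}
Indeed, \eqref{imp3} implies \eqref{imp2} because the Laplace transform is strictly decreasing where it is finite. Conversely, apply \eqref{imp2} at $\beta'>\beta$ with $\lambda=\lambda(\alpha,\beta)$, and let $\beta'\downarrow\beta$.

By Lemma \ref{lem:product}, among the inequalities \eqref{imp3} with a given value $\lambda$ of $\lambda(\alpha,\beta)$, the strongest is the one with the smallest $\alpha$. In the range $\beta>\alpha$, we have $\lambda>0$ and every $\alpha>0$ is allowed. The limit $\alpha\downarrow0$ is item (a) of Condition \ref{cond:laplace}. In the range $\beta<\alpha$, we have $\lambda<0$, and the smallest $\alpha$ corresponds to $\beta=0$ and $-\lambda=(\alpha\tanh\alpha)/2$. This is item (b). The last assertion of the theorem follows from Theorem \ref{thm:LD}.
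\end{proof}

\end{document}
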